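\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand\PEL{\Lambda_{\mathsf{PE}}}
\newcommand\gen[1]{{\setlength\fboxsep{1.5pt}\fbox{$\scriptstyle #1\vphantom b$}}.\,}
\newcommand\ch[1]{\mathbin{\oplus_{#1}}}
\newcommand\rws{\twoheadrightarrow}
\newcommand\perm{\mathsf p}
\newcommand\sem[2]{\llbracket #1\rrbracket_{#2}}
\newcommand\Abs{\mathsf{abs}}
\newcommand\App{\mathsf{app}}
\newcommand\SN{\mathit{SN}}
\newcommand\Red{\mathit{Red}}
\newcommand\rI{\ensuremath{\mathsf i}}
\newcommand\rC[1]{\ensuremath{\mathsf c_{#1}}}
\newcommand\rPL{\ensuremath{{\oplus}\lambda}}
\newcommand\rPF{\ensuremath{{\oplus}\mathsf f}}
\newcommand\rPA{\ensuremath{{\oplus}\mathsf a}}
\newcommand\rPP[1]{\ensuremath{{\oplus}{\oplus}_{#1}}}
\newcommand\rPG{\ensuremath{{\oplus}\square}}
\newcommand\rV{\ensuremath{\mathsf{void}}}
\newcommand\rGL{\ensuremath{\square\lambda}}
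\newcommand\rGF{\ensuremath{\square\mathsf f}}

\title{Confluence in the Probabilistic Event Lambda-Calculus:
A Counterexample and a Short Proof of a Corrected Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Confluence in the Probabilistic Event Lambda-Calculus}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Dal Lago, Guerrieri and Heijltjes on the probabilistic event
lambda-calculus asserts that its reduction is confluent. We cannot give a simpler proof
of that statement, because it is false: Klop's counterexample adapts to the calculus.
We give instead a short proof of a corrected theorem. Any two convertible terms have a
common reduct, provided that one of them may also use the rule $N\to N\oplus N$, which
does not change convertibility. With no added rule, every term convertible to a normal
form reduces to it. The proof uses no termination ordering, no critical pairs, and no
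labelled or parallel reduction. We also reprove strong normalization for simple types,
so that the original confluence statement holds for all typed terms.
\end{abstract}

\section{Introduction}

In a lambda-calculus with a probabilistic sum $M\oplus N$, it matters whether a coin is
tossed before or after it is duplicated. The \emph{probabilistic event lambda-calculus}
$\PEL$ of Dal Lago, Guerrieri and Heijltjes~\cite{DGH} records this in the syntax. It has
a generator, which tosses a coin and names the result $a$, and a choice $\ch a$, which
reads that result. The main theorem of~\cite{DGH} states that reduction on untyped terms
is confluent. Its proof shows that the permutative rules terminate, by a recursive path
order, joins their critical pairs, and then transports labelled parallel $\beta$-steps to
permutative normal forms.

The last stage has a gap. The calculus reduces $N\oplus N$ to $N$, and a $\beta$-step in
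just one summand destroys such a redex. For $R=(\lambda x.x)\,y$ we have
\[
  R \quad {}_\perm\!\twoheadleftarrow \quad R\oplus R \quad\to_\beta\quad y\oplus R .
\]
Both ends are permutative normal forms, and $R$ does not reduce to $y\oplus R$. This
contradicts the lemma ``Mapping on $\perm$-normal forms'' in Section~4 of~\cite{DGH}
(we refer to the arXiv text of February 2020). Here the two ends still meet in $y$. With
fixed points, however, one summand can be kept ahead of the other forever, and
\emph{the theorem itself fails}.

The example also suggests the repair, which is to allow the \emph{copying} step
$R\to R\oplus R$. The corrected theorem then has a short proof in two stages. First we
evaluate labels as booleans. Nine of the twelve permutative rules become identities, and
the order on labels disappears. Then we define one map, by structural recursion, that
contracts $\beta$-redexes and takes equal values on both sides of the other three rules.
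Only $\beta$ is left to check.

We recall the calculus (Section~\ref{sec:PEL}); refute confluence
(Section~\ref{sec:counter}); eliminate labels (Section~\ref{sec:perm}); prove the
corrected theorem (Section~\ref{sec:confluence}); and treat typed terms
(Section~\ref{sec:SN}). No result of~\cite{DGH} is assumed.

\subsection{Related work}

Klop~\cite{Klop} showed that the $\lambda$-calculus loses confluence when extended with
a rule such as $D\,x\,x\to x$, and Curien and Hardin~\cite{CH} found an elementary proof.
The nested fixed points of Section~\ref{sec:counter}, and the idea of arguing by descent,
come from these works. What we add is that the permutations of $\PEL$ cannot close the
diagram. For surjective pairing it is likewise known that normal forms remain
unique~\cite{KdV}, and that expansion rules help to obtain a confluent
system~\cite{Stovring}.

Our positive proof uses the Z property of Dehornoy and van Oostrom~\cite{vO}. It follows
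the proof for the pure $\lambda$-calculus by Nagele, van Oostrom and
Sternagel~\cite{NOS}, whose map we extend to sums. Nakazawa and Fujita~\cite{NF} apply a
compositional form of Z to other permutative conversions. Sums that distribute over
abstractions and functions, taken modulo equations including idempotence, are studied by
Leventis~\cite{Leventis}. Lemma~\ref{lem:plain} iterates the expansion of a decision tree
on its least variable (see~\cite{ZP}), which is used in~\cite{DGH} to simulate projective
reduction. Section~\ref{sec:SN} keeps the plan of~\cite{DGH}, that is, Tait's
method~\cite{Tait}.

The confluence claim is used in~\cite{ADP} and recalled as recently as~\cite{DH}. We know
of no independent proof of it and of no earlier correction.

\section{\texorpdfstring{The probabilistic event $\lambda$-calculus $\PEL$}{The probabilistic event lambda-calculus}}
\label{sec:PEL}

\begin{definition}
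\emph{Terms} are built from variables $x$ and labels $a$ by
\[
  M,N ~::=~ x \mid \lambda x.N \mid NM \mid N\ch aM \mid \gen aN .
\]
The last two forms are a \emph{choice} and a \emph{generator}; the generator binds $a$.
The \emph{sum} $N\oplus M$ abbreviates $\gen a(N\ch aM)$ with $a$ fresh.
\end{definition}

We work up to renaming of bound variables and labels, and neither substitution nor any
rule captures them. A term without free labels is \emph{label-closed}. Such a term is
never a choice. As in~\cite{DGH}, statements about confluence concern label-closed terms.

\subsection{Reduction}

\begin{figure}[t]
\[
\begin{array}{r@{~}c@{~}l@{\qquad}l@{\qquad}r}
(\lambda x.N)M &\to_\beta& N[M/x] && (\beta)\\[5pt]
N\ch aN &\to_\perm& N && (\rI)\\
(N\ch aM)\ch aP &\to_\perm& N\ch aP && (\rC1)\\
N\ch a(M\ch aP) &\to_\perm& N\ch aP && (\rC2)\\[5pt]
\lambda x.(N\ch aM) &\to_\perm& (\lambda x.N)\ch a(\lambda x.M) && (\rPL)\\
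(N\ch aM)P &\to_\perm& NP\ch aMP && (\rPF)\\
N(M\ch aP) &\to_\perm& NM\ch aNP && (\rPA)\\
(N\ch aM)\ch bP &\to_\perm& (N\ch bP)\ch a(M\ch bP) & a<b & (\rPP1)\\
N\ch b(M\ch aP) &\to_\perm& (N\ch bM)\ch a(N\ch bP) & a<b & (\rPP2)\\
\gen b(N\ch aM) &\to_\perm& (\gen bN)\ch a(\gen bM) & a\neq b & (\rPG)\\[5pt]
\gen aN &\to_\perm& N & a\text{ not free in }N & (\rV)\\
\lambda x.\gen aN &\to_\perm& \gen a\lambda x.N && (\rGL)\\
(\gen aN)M &\to_\perm& \gen a(NM) && (\rGF)
\end{array}
\]
\caption{The reduction rules of~\cite{DGH}}
\label{fig:rules}
\end{figure}

\begin{definition}
\emph{Reduction} $\to$ applies a rule of Figure~\ref{fig:rules} in any context. Here
$a<b$ means that the generator of $b$ lies in the scope of that of $a$.
\emph{Reduction with copying} $\to_+$ may also replace any subterm $N$ by $N\oplus N$.
Double-headed arrows denote reflexive-transitive closures, and \emph{convertibility} is
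the equivalence generated by $\to$.
\end{definition}

No step creates free variables or labels. Copying is undone by \rI\ and \rV, so $\to$
and $\to_+$ generate the same equivalence.

\section{Failure of confluence}
\label{sec:counter}

Fix a variable $e$, which we never bind. A sum in the argument of $e$ cannot permute
outward, and we use this to disable ten of the permutative rules.

\begin{definition}
The \emph{guarded} terms are
\[
  G,H ~::=~ x \mid \lambda x.G \mid GH \mid e\,(G\oplus H) \mid e\,(\gen aG).
\]
\end{definition}

A guarded term is label-closed and is not a generator.

\begin{lemma}\label{lem:guarded}
Every reduct of a guarded term is guarded.
\end{lemma}

\begin{proof}
In a guarded term each choice is the body of its own generator, and each generator is the
argument of $e$. Hence only $\beta$, \rI\ and \rV\ can apply. A $\beta$-step replaces a
guarded subterm $(\lambda x.G)H$ by $G[H/x]$, which is guarded since $x\neq e$. The other
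two replace $e\,(G\oplus G)$ by $e\,(\gen aG)$, and $e\,(\gen aG)$ by $e\,G$.
\qed
\end{proof}

For a label-closed term $X$, and $w$ not free in $X$, put
\[
  D_X=\lambda w.\,e\,(X\oplus ww),\qquad F_X=D_XD_X,
  \qquad\text{so that}\qquad F_X\to_\beta e\,(X\oplus F_X).
\]

\begin{lemma}[Descent]\label{lem:descent}
If $F_X\rws e\,R$ and $R$ is not a generator, then $X\rws R$ and $F_X\rws R$.
\end{lemma}

\begin{proof}
Every redex of $D_X$ lies inside $X$, because $X$ is not a choice and differs from $ww$.
The same holds for each reduct of $X$. So until its first root step, the given reduction
passes through terms $D_{X_1}D_{X_2}$ with $X\rws X_1$ and $X\rws X_2$. A root step must
occur, since $e$ is not an abstraction. It can only be a $\beta$-step, with result
$e\,(X_1\oplus F_{X_2})$.

Reducts of $X$ and $F_X$ are label-closed, and so are never choices. Hence the reduction
continues through terms $e\,(P\oplus Q)$ with $X\rws P$ and $F_X\rws Q$, until \rI\ is
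applied to the displayed sum. This must happen, since $R$ is not a generator. From then
on every term is $e\,(\gen aS)$ or $e\,S$, where $S$ is a common reduct of $X$ and $F_X$.
The last term $e\,R$ is of the second form.
\qed
\end{proof}

\begin{theorem}\label{thm:counter}
Reduction $\to$ is not confluent on label-closed terms.
\end{theorem}

\begin{proof}
Let $K=(\lambda v.F_{vv})(\lambda v.F_{vv})$ and $X=e\,F_K$. The terms $K$ and $F_K$ are
guarded, and
\[
  K ~\to_\beta~ F_K ~\to_\beta~ e\,(K\oplus F_K) ~\to_\beta~ e\,(F_K\oplus F_K)
    ~\rws_\perm~ e\,F_K ~=~ X .
\]
Performing this reduction on both copies of $K$ in $F_K$ gives also $K\to F_K\rws F_X$.

Suppose that $X$ and $F_X$ have a common reduct, and take one of least size. Being a
reduct of $X$, it has the form $e\,R$ with $F_K\rws R$. By Lemma~\ref{lem:guarded}, $R$
is not a generator. By Lemma~\ref{lem:descent}, $R$ is then a smaller common reduct of
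$X$ and $F_X$, a contradiction.
\qed
\end{proof}

\section{Properties of permutative reduction}
\label{sec:perm}

We turn to the corrected theorem. This section reduces it to a statement about terms in
which labels play no role.

\begin{definition}
The \emph{plain} terms are $A,B,C ::= x\mid\lambda x.A\mid AB\mid A\oplus B$. The
relation $\mapsto$ is the closure under these constructors of
\[
\begin{array}{r@{~}c@{~}l@{\qquad\quad}r@{~}c@{~}l}
(\lambda x.A)B&\mapsto&A[B/x] & \lambda x.(A\oplus B)&\mapsto&(\lambda x.A)\oplus(\lambda x.B)\\[2pt]
A\oplus A&\mapsto&A & (A\oplus B)C&\mapsto&AC\oplus BC .
\end{array}
\]
Adding the rule $A\mapsto_+A\oplus A$ gives $\mapsto_+$. We write $\mapsto^*$ and
$\succeq$ for the reflexive-transitive closures of $\mapsto$ and $\mapsto_+$ respectively.
\end{definition}

The three rules for sums are performed in $\PEL$ by \rI\ then \rV, by \rGL\ then \rPL,
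and by \rGF\ then \rPF. Thus $\mapsto^*$ is contained in $\rws$, and $\succeq$ in
$\rws_+$. As usual, $A\succeq A'$ and $B\succeq B'$ imply $A[B/x]\succeq A'[B'/x]$.

\begin{lemma}\label{lem:plain}
Every label-closed term $\perm$-reduces to a plain term.
\end{lemma}

\begin{proof}
By induction on size. Variables, abstractions and applications are immediate, and a
generator that binds nothing is removed by \rV. There remains $\gen aN$ with $a$ free in
$N$. Here $a$ is less than every other label in $N$. Let $P^i$ be $P$ with every choice
on $a$ replaced by its left branch if $i=0$, and by its right branch if $i=1$. We claim
that each subterm $P$ of $N$ in which $a$ is free reduces in place to $P^0\ch aP^1$.

By induction on $P$, first reduce in this way each immediate subterm of $P$ that contains
$a$. If $P$ is a choice on $a$, finish by \rC1\ and \rC2\ as needed. Otherwise, if just
one immediate subterm contains $a$, finish by one of the six rules \rPL\ to \rPG. If
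$P=f(Q,R)$ with $a$ in both $Q$ and $R$, three such steps give
\[
 \big(f(Q^0,R^0)\ch af(Q^0,R^1)\big)\ch a\big(f(Q^1,R^0)\ch af(Q^1,R^1)\big),
\]
and \rC1, \rC2\ finish. This proves the claim.

So $\gen aN\rws_\perm N^0\oplus N^1$, and both summands are label-closed and smaller than
$\gen aN$.
\qed
\end{proof}

\begin{definition}
For any term $M$ and any map $\rho$ from labels to $\{0,1\}$, the plain term $\sem M\rho$
is given by
\begin{gather*}
\sem x\rho=x\qquad \sem{\lambda x.M}\rho=\lambda x.\sem M\rho\qquad
\sem{MN}\rho=\sem M\rho\sem N\rho\\
\sem{M_0\ch aM_1}\rho=\sem{M_{\rho(a)}}\rho\qquad
\sem{\gen aM}\rho=\sem M{\rho[a:=0]}\oplus\sem M{\rho[a:=1]} .
\end{gather*}
\end{definition}

By structural induction, $\sem M\rho$ depends only on the values of $\rho$ at the free
labels of $M$; we have $\sem A\rho=A$ for plain $A$; and
$\sem{M[N/x]}\rho=\sem M\rho[\sem N\rho/x]$.

\begin{lemma}\label{lem:sem}
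If $M\to N$ then $\sem M\rho\mapsto^*\sem N\rho$ for every $\rho$.
\end{lemma}

\begin{proof}
We allow free labels and ignore the condition $a<b$. For each of the nine rules \rI\ to
\rPG, selecting the branches given by $\rho(a)$ makes the two sides equal. The rules
$\beta$, \rV, \rGL\ and \rGF\ become the four rules of $\mapsto$. A step in a context
follows by induction on the context, for all $\rho$ at once.
\qed
\end{proof}

\section{Confluence}
\label{sec:confluence}

We seek a map $A^\bullet$ on plain terms with the \emph{Z property}: a step
$A\mapsto_+B$ gives $B\succeq A^\bullet\succeq B^\bullet$. We obtain it by replacing each
constructor with an operation that contracts the redex it would form.

\begin{definition}
Let $A\sqcup B$ be $A$ if $A=B$, and $A\oplus B$ otherwise. Define
\[
\begin{array}{r@{~}c@{~}l}
\Abs_x(A_0\oplus A_1)&=&\Abs_x(A_0)\sqcup\Abs_x(A_1)\\
\Abs_x(A)&=&\lambda x.A\qquad\text{otherwise}\\[4pt]
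\App(A_0\oplus A_1,B)&=&\App(A_0,B)\sqcup\App(A_1,B)\\
\App(\lambda x.A,B)&=&A[B/x]\\
\App(A,B)&=&AB\qquad\text{otherwise}
\end{array}
\]
and put
\begin{align*}
x^\bullet&=x & (\lambda x.A)^\bullet&=\Abs_x(A^\bullet)\\
(A\oplus B)^\bullet&=A^\bullet\sqcup B^\bullet & (AB)^\bullet&=\App(A^\bullet,B^\bullet).
\end{align*}
\end{definition}

Each clause is justified by rules of $\mapsto$, so induction on $A$ gives, without copying,
\begin{equation}\label{eq:self}
A\oplus B\mapsto^*A\sqcup B,\quad \lambda x.A\mapsto^*\Abs_x(A),\quad
AB\mapsto^*\App(A,B),\quad A\mapsto^*A^\bullet .
\end{equation}
Write $A\simeq B$ when $A\succeq B\succeq A$, and let $\Phi$ stand for either $\Abs_x(-)$
or $\App(-,C)$. Distinguishing $A=B$ from $A\neq B$, we get
\begin{equation}\label{eq:sum}
A\sqcup B\simeq A\oplus B,\qquad\quad \Phi(A\sqcup B)=\Phi(A)\sqcup\Phi(B).
\end{equation}
The first of these is the reason for admitting copying.

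\begin{lemma}[Monotonicity]\label{lem:mono}
The operations $\sqcup$, $\Abs_x$ and $\App$ preserve $\succeq$ in each argument.
\end{lemma}

\begin{proof}
For $\sqcup$ use~\eqref{eq:sum}. For the second argument of $\App$ use induction on the
first. It remains to show that $A\mapsto_+A'$ implies $\Phi(A)\succeq\Phi(A')$, which we
do by induction on $A$. If the step is $B\oplus B\mapsto B$ or its converse, at the root,
then $\Phi(A)=\Phi(A')$. Otherwise there are three cases.
\begin{itemize}
\item $A$ is a sum. The step is in a summand, and the induction hypothesis applies.
\item $\Phi(A)$ is given by an ``otherwise'' clause. By~\eqref{eq:self},
$\lambda x.A\succeq\lambda x.A'\succeq\Abs_x(A')$ and $AC\succeq A'C\succeq\App(A',C)$.
\item $\Phi=\App(-,C)$ and $A=\lambda x.B$. A step inside $B$ gives a step in $B[C/x]$.
For a root step, $B=B_0\oplus B_1$, and
$\Phi(A)=B_0[C/x]\oplus B_1[C/x]\succeq B_0[C/x]\sqcup B_1[C/x]=\Phi(A')$.\qed
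\end{itemize}
\end{proof}

\begin{lemma}[Substitution]\label{lem:subst}
$\App(\Abs_x(A),B)\simeq A[B/x]$, and $A^\bullet[B^\bullet/x]\succeq(A[B/x])^\bullet$.
\end{lemma}

\begin{proof}
The first statement is an equality if $A$ is not a sum, and follows for sums by induction
and~\eqref{eq:sum}. For the second, we show for any plain substitution $\sigma$, and $y$
fresh for $\sigma$, that
\begin{gather*}
(A\sqcup B)\sigma\succeq A\sigma\sqcup B\sigma,\qquad
\Abs_y(A)\sigma\succeq\Abs_y(A\sigma),\\
\App(A,B)\sigma\succeq\App(A\sigma,B\sigma).
\end{gather*}
The inequality for $\sqcup$ holds by~\eqref{eq:sum}. The other two go by induction on
$A$. The clauses for sums use the inequality for $\sqcup$ and its monotonicity. The
``otherwise'' clauses use~\eqref{eq:self}. The remaining clause is the identity
$C[B/y]\sigma=C\sigma[B\sigma/y]$. The second statement now follows by induction on $A$:
it is an equality for variables, and each constructor is covered by its inequality and
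Lemma~\ref{lem:mono}.
\qed
\end{proof}

\begin{lemma}[Z property]\label{lem:Z}
If $A\mapsto_+B$ then $B\succeq A^\bullet\succeq B^\bullet$. Moreover
$A^\bullet=B^\bullet$ unless the step is a $\beta$-step.
\end{lemma}

\begin{proof}
The two sides of each rule other than $\beta$ have the same image, by $C\sqcup C=C$ and
the equation in~\eqref{eq:sum}. The map is compositional, so this persists in any
context, and then $B\succeq B^\bullet=A^\bullet$.

For a root $\beta$-step from $A=(\lambda x.A_0)A_1$, Lemma~\ref{lem:subst}
and~\eqref{eq:self} give
\[
  B=A_0[A_1/x]~\succeq~A_0^\bullet[A_1^\bullet/x]~\succeq~B^\bullet
  \qquad\text{and}\qquad A_0^\bullet[A_1^\bullet/x]\simeq A^\bullet .
\]
For a $\beta$-step in a context, use induction on the context. If $A=A_0C$ and $B=B_0C$,
then by~\eqref{eq:self} and Lemma~\ref{lem:mono},
\[
  B_0C~\succeq~A_0^\bullet C^\bullet~\succeq~\App(A_0^\bullet,C^\bullet)
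  ~\succeq~\App(B_0^\bullet,C^\bullet).
\]
The same chain serves for the other positions, with the corresponding operation.
\qed
\end{proof}

\begin{lemma}\label{lem:join}
If a label-closed term $M$ is convertible to a plain term $B$, there is a plain term $C$
with $M\rws C$ and $B\succeq C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:plain}, $M\rws A$ with $A$ plain. Applying Lemma~\ref{lem:sem} to a
conversion from $A$ to $B$ gives plain terms $A=B_0,B_1,\dots,B_n=B$, with neighbours
related by $\mapsto$ in one direction or the other. In either case
$B_{k+1}\succeq B_k^\bullet$, by Lemma~\ref{lem:Z} or by~\eqref{eq:self}. Let $C_0=A$ and
$C_{k+1}=C_k^\bullet$. Since $(-)^\bullet$ preserves $\succeq$ by Lemma~\ref{lem:Z},
induction gives $B_k\succeq C_k$. Finally $A\mapsto^*C_n$ by~\eqref{eq:self}, so take
$C=C_n$.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ and $N$ be convertible label-closed terms.
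\begin{enumerate}
\item There is a term $P$ with $M\rws P$ and $N\rws_+P$. In particular, $\to_+$ is
confluent.
\item If $N$ is $\to$-normal, then $M\rws N$. In particular, normal forms are unique, and
$\to$ is confluent on all terms that have one.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, reduce $N$ to a plain term and apply Lemma~\ref{lem:join}.

For the second, $N$ is plain by Lemma~\ref{lem:plain}, so $M\rws C$ and $N\succeq C$ for
some plain $C$. A \emph{slice} of a plain term is a pure $\lambda$-term obtained by
keeping one summand of each occurrence of a sum. In $N$ the function part of every
application is a variable or an application, so all slices of $N$ are $\beta$-normal.
Steps of $\mapsto_+$ other than $\beta$ leave the set of slices unchanged, while a term
with a $\beta$-redex has a slice with a $\beta$-redex. So the sequence from $N$ to $C$
has no first $\beta$-step, and Lemma~\ref{lem:Z} gives $C^\bullet=N^\bullet$. Also
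$N^\bullet=N$ by~\eqref{eq:self}, since $N$ is normal. Hence $M\rws C\rws C^\bullet=N$.
\qed
\end{proof}

By Theorem~\ref{thm:counter}, the one occurrence of $\rws_+$ in the first part cannot be
replaced by $\rws$.

\section{Strong normalization for simply typed terms}
\label{sec:SN}

Types are $\tau::=\alpha\mid\tau\Rightarrow\tau$, with the usual rules for variables,
abstractions and applications. A choice has type $\tau$ if both branches do, and a
generator has type $\tau$ if its body does.

In this section terms may have free labels, in any given linear order. We take labels to
be natural numbers, compare free labels numerically, and count them as less than bound
ones. Thus if $a$ exceeds all free labels of $\gen aM$, the steps under this generator
are exactly the steps of $M$.

It helps to prove termination of a larger relation. Let $\rhd$ be $\to$ together with the
\emph{projections} $M_0\ch aM_1\rhd M_i$ of nondeterministic choice, in any context.
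Let $\SN$ be the set of terms with no infinite $\rhd$-sequence. As $\rhd$ is finitely
branching, each $M\in\SN$ has a longest sequence, of length $|M|$. Note that $M\rhd M'$
implies $M[N/x]\rhd M'[N/x]$ and $N[M/x]\rhd^*N[M'/x]$.

\begin{lemma}\label{lem:SN}
Let $\overline L=L_1\dots L_m$ with $m\geq0$.
\begin{enumerate}
\item[\textup{(a)}] If $M\overline L,N\overline L\in\SN$, then
$(M\ch aN)\overline L\in\SN$.
\item[\textup{(b)}] If $M\overline L\in\SN$ and $a$ exceeds all free labels of
$(\gen aM)\overline L$, then $(\gen aM)\overline L\in\SN$.
\item[\textup{(c)}] If $L_1,\dots,L_m\in\SN$, then $x\overline L\in\SN$.
\item[\textup{(d)}] If $M[N/x]\overline L\in\SN$ and $N\in\SN$, then
$(\lambda x.M)N\overline L\in\SN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the term in the conclusion, and call the displayed $M,N,L_i$ its
\emph{components}. The premises put each component in $\SN$; let $s$ be the sum of
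$|\cdot|$ over the components. We prove the statements in order, by lexicographic
induction on $(m,a,s)$ for (a), and on $(m,s)$ for the others, showing that each one-step
reduct of $T$ is in $\SN$. Two cases are common to all four.

\emph{A step inside a component} preserves the premises and lowers $s$.

\emph{A step that lifts a component} $Q_0\ch bQ_1$, by \rPL, \rPA, \rPP1, \rPP2\ or \rPG,
yields $(T_0\ch bT_1)\overline P$. Here $\overline P$ is a final segment of $\overline L$,
and $T_i\overline P$ is $T$ with that component projected to $Q_i$. By the previous case
$T_i\overline P\in\SN$, so (a) applies. Within the proof of (a) this is an instance of
the induction hypothesis, since either $\overline P$ is shorter than $\overline L$ or
$b<a$.

The remaining steps are as follows; there are none for (c).
\begin{itemize}
\item In (a), a projection or \rI\ at the head gives a term in the premises. A step
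\rC1\ or \rC2\ at the head has the same result as a projection inside a component. A step
\rPF\ keeps the premises and lowers $m$.
\item In (b), \rV\ gives the term in the premise, and \rGF\ keeps the premises and lowers
$m$.
\item In (d), $\beta$ gives the term in the first premise. For \rGL, write $M=\gen aM'$
with $a$ above all free labels of $T$. By (b) it suffices that
$(\lambda x.M')N\overline L\in\SN$. Since $M[N/x]\overline L$ reduces to
$\gen a(M'[N/x]\overline L)$, we have $M'[N/x]\overline L\in\SN$. Also $|M'|<|M|$: a
longest sequence from $M'$ ends in a term without choices, so under the generator it can
be extended by \rV. The induction hypothesis applies.\qed
\end{itemize}
\end{proof}

\begin{theorem}
Every simply typed term is strongly normalizing, for any order on its free labels.
Reduction $\to$ is confluent on simply typed label-closed terms.
\end{theorem}

\begin{proof}
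For $\tau=\tau_1\Rightarrow\dots\Rightarrow\tau_m\Rightarrow\alpha$, let $\Red_\tau$
consist of the terms $M$ with $M\overline L\in\SN$ whenever each $L_i\in\Red_{\tau_i}$.
By induction on $\tau$, the set $\Red_\tau$ contains all variables, by (c), and is
contained in $\SN$, by taking variables for $\overline L$.

Let $\Gamma\vdash M:\tau$, and let $\sigma$ send each $y:\tau'$ in $\Gamma$ into
$\Red_{\tau'}$. We show $M\sigma\in\Red_\tau$ by induction on the size of $M$. Fix
$L_i\in\Red_{\tau_i}$. Variables and applications are immediate from the definition and
the induction hypothesis. For a choice use (a). For a generator, name its label above all
labels free in $M$, $\sigma$ and $\overline L$, and use (b). For $\lambda x.N$, apply the
induction hypothesis to $N$ with $\sigma$ extended by $L_1/x$, and use (d).

Taking the identity for $\sigma$ gives $M\in\SN$. Confluence follows from the second part
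of Theorem~\ref{thm:main}.
\qed
\end{proof}

\end{document}
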